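\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ext}{\operatorname{ext}}

\title{MNL-Prophet under Matroid Constraints:\\ Optimal Sequential Assortment Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In sequential assortment selection, items with independent random revenues and demand parameters arrive one at a time. A seller decides irrevocably which ones to keep, and competes with a prophet who sees all items in advance. Under Multinomial Logit demand, Goyal, Humair, Papadigenopoulos and Zeevi obtained a competitive ratio of $1+\gamma$ without constraints, where $\gamma$ is the purchase probability of the prophet's assortment, and of $2$ under a cardinality constraint. They left matroid constraints open. We show that the optimal ratio of $2$ is achievable for every matroid, even if the arrival order adapts to the past. For a cardinality bound $k$ and the same orders, we improve the ratio to $1+\gamma+(1-\gamma)/\sqrt{k}$. If the order may also depend on future realizations, we prove that the best ratio for matroids lies between $2.013$ and $e$, although it is known to be $2$ for additive objectives. For these orders we further obtain $1+\gamma+o(1)$ for large $k$, and improve the guarantee for knapsack constraints from $5$ to $4-\gamma$.
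\end{abstract}

\section{Introduction}

Products that are displayed together compete for the same customer, so adding one to a display can lower the seller's revenue. Discrete choice models quantify this effect by specifying the probability $\phi(i,S)$ that item $i$ is bought when the set $S$ is offered. Given revenues $r_i$ and a family $\F$ of feasible sets, the assortment selection problem is
$$
\max_{S\in\F} f(S),\qquad\text{where}\quad f(S)=\sum_{i\in S}\phi(i,S)\,r_i .
$$
Under the Multinomial Logit (MNL) model this problem is well understood, provided that all items are known in advance \cite{TvR04,RSS10}.

\paragraph{The sequential problem and its benchmark.}
Goyal, Humair, Papadigenopoulos and Zeevi \cite{GHPZ23} introduced a version in which the parameters of the items are drawn independently from known distributions and revealed one at a time. Each item is kept or lost on arrival. A policy is $\rho$-competitive if it earns, in expectation, a $1/\rho$ fraction of the revenue of the best assortment in hindsight. Let $\gamma$ be the expected purchase probability of that assortment. For MNL demand, their main theorems give a $(1+\gamma)$-competitive policy without constraints and a $2$-competitive policy when at most $k$ items can be kept.

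These theorems raise two questions. The first, posed in \cite{GHPZ23}, is whether an optimal guarantee can be obtained for matroids, which model, for example, separate quotas for product categories. The second concerns the jump from $1+\gamma$ to $2$: does a capacity have to cost this much, however large it is?

\subsection{Summary of Results and Contribution}

We answer both questions. The answers depend on who orders the items. An \emph{oblivious} adversary fixes an unknown order in advance, an \emph{adaptive} one chooses each arrival after seeing the past, and an \emph{almighty} one also sees the future. The table summarizes our results for MNL demand.

\begin{center}
\begin{tabular}{llll}
\hline
Constraint & Adversary & \cite{GHPZ23,EH26} & This work\\
\hline
matroid & adaptive & open & $2$ (optimal)\\
matroid & almighty & open & between $2.013$ and $e$\\
cardinality $k$ & adaptive & $2$ & $1+\gamma+(1-\gamma)/\sqrt k$\\
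cardinality $k$ & almighty & $2$ & $1+\gamma+O(\sqrt{\log k/k})$\\
knapsack & almighty & $5$ & $4-\gamma$\\
\hline
\end{tabular}
\end{center}

\paragraph{Outline of results.}
Section~\ref{sec:matroid} contains our main result, a $2$-competitive policy for an arbitrary matroid. It is a deterministic threshold rule for oblivious orders, and a randomized variant handles adaptive ones. For an intersection of $m$ matroids, or more generally an $m$-matchoid, the guarantee is $1+\gamma+m(1-\gamma)$.

Section~\ref{sec:card} treats cardinality constraints. The bound $1+\gamma+(1-\gamma)/\sqrt k$ is strictly below $2$ for all $k\ge2$ and $\gamma<1$. The two guarantees of \cite{GHPZ23} are its endpoints $k=1$ and $k\to\infty$.

The policies of \cite{GHPZ23} tolerate an almighty adversary. Section~\ref{sec:hard} shows that no $2$-competitive policy for matroids can do so, even for a partition matroid of rank two. Some restriction on the adversary in our main theorem is therefore necessary. Section~\ref{sec:knap} treats knapsack constraints, and Section~\ref{sec:app} discusses other demand models and a stronger benchmark.

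\paragraph{Relation to additive prophet inequalities.}
An accepted item harms the others in two ways: it uses up capacity, and it takes demand. We charge a price for each. Under MNL demand, the prophet effectively pays the demand price with weight $\gamma$ and the capacity prices with weight $1-\gamma$. This is why the two effects together cost no more than one. The difficulty is that, unlike an additive reward, the contribution of an item can still be reduced after it is accepted. Our policies control how an item influences later selections, and our lower bound shows how an almighty adversary exploits this influence.

\subsection{Overview of Related Work}

\paragraph{Sequential assortment selection.}
The model, the conditions on demand, and the splitting of revenue into a threshold part and a surplus are from \cite{GHPZ23}. El Housni and Hennebelle \cite{EH26} show that the factor $2$ for cardinality constraints also holds against a prophet who may correlate the items. They mention a 2026 work on prophet inequalities with stochastic choices (first author Wang), which considers broader choice rules, different constraints and different arrival information. We have not seen that work and cannot compare with it.

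\paragraph{Matroid prophet inequalities.}
For additive rewards, Kleinberg and Weinberg \cite{KW12} extend the classical factor $2$ \cite{KS78,S84} to matroids using adaptive thresholds. Kalantarzadeh and Pashkovich \cite{KP26} obtain it with thresholds computed in advance. MacRury, Nuti and Vondr\'ak \cite{MNV26} obtain $m+1$ for $m$-matchoids from prices that minimize a convex potential. Lemma~\ref{lem:prices} is their construction, which we reprove in the form we need. Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM26} achieve the factor $2$ against an almighty adversary, and Theorem~\ref{thm:almighty} uses their argument about items that lie in every eligible basis.

\paragraph{Contention resolution.}
Online contention resolution schemes \cite{FSZ16} round fractional solutions online. Aminian, Niazadeh and Nuti \cite{ANN26} study \emph{stationary} schemes, whose output distribution does not depend on the order. We borrow this idea, as well as their maximum-entropy distribution and its truncated Poisson guarantee for uniform matroids (Lemma~\ref{lem:entropy}). Reweighting a distribution of assortments by the MNL denominator is a known offline device; see, e.g., \cite{DLL26}. What we add is that the reweighted distribution can still be generated online. For additive rewards, the optimal ratio under a cardinality constraint is $1+\Theta(1/\sqrt k)$ \cite{HKS07,A14}. For a knapsack, \cite{ANN26} gives a stationary scheme with ratio $4$, and \cite{JMZ22} gives $3+e^{-2}$ for fixed orders.

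\section{Preliminaries}

\subsection{Problem Definition}

Each item $i\in N=[n]$ has a realization $\theta_i=(r_i,d_i)\sim\D_i$, consisting of a revenue $r_i\ge0$ and a demand parameter. Different items are independent. The no-purchase probability is $\phi(0,S)=1-\sum_{i\in S}\phi(i,S)$, and we write $p_i=\phi(i,\{i\})$. A policy knows the distributions, sees the identity and realization of each arriving item, and builds a set $A\in\F$ by irrevocable decisions. Let $S^*$ maximize $f$ over $\F$, and put
$$
\OPT=\E[f(S^*)],\qquad \gamma=\E[1-\phi(0,S^*)].
$$
We assume that $\E[p_ir_i]<\infty$ for all $i$, that $\OPT>0$, and that singletons are feasible. The policy is $\rho$-competitive if $\E[f(A)]\ge\OPT/\rho$.

\paragraph{Adversarial arrival.}
An oblivious adversary fixes the order before the realizations are drawn. An adaptive adversary picks the next item knowing the realizations of the earlier items and the decisions on them. An almighty adversary knows all realizations and all coins of the policy from the start.

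\paragraph{Notation.}
We write $x(S)=\sum_{i\in S}x_i$, $(x)^+=\max(x,0)$, $S+i=S\cup\{i\}$ and $S-i=S\setminus\{i\}$. Indicators are denoted by $\one[\cdot]$.

\subsection{Multinomial Logit Choice Model and Sufficient Conditions}

In the MNL model, $d_i$ is an attraction $v_i\in[0,\infty)$ and $\phi(i,S)=v_i/(1+v(S))$ for $i\in S$. The outside option has positive attraction, normalized to $1$.

A model is \emph{substitutable} if $\phi(i,S)\ge\phi(i,T)$ whenever $S\subseteq T$ and $i\in S\cup\{0\}$. We call it \emph{admissible} if it also satisfies the following two conditions of \cite{GHPZ23}.

\begin{condition}\label{cond:1}
The choice probabilities in $S$ are determined by $(d_j)_{j\in S}$.
\end{condition}

\begin{condition}\label{cond:2}
If $i\in S$, then $\phi(i,S)\ge p_i\,\phi(0,S-i)$.
\end{condition}

MNL is admissible, since $1+v(S)\le(1+v_i)(1+v(S-i))$. To treat MNL and general admissible models together, we set
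$$
\kappa_i=\frac1{1+v_i},\quad \eta(S)=\phi(0,S)\quad\text{for MNL},\qquad\qquad \kappa_i=1,\quad\eta(S)=1\quad\text{otherwise}.
$$
Thus $\bar\eta=\E[\eta(S^*)]$ equals $1-\gamma$ for MNL and $1$ otherwise.

\paragraph{Prices and surpluses.}
Given a threshold $\tau\ge0$ and prices $\pi_i\ge0$, the \emph{surplus} of item $i$ is
$$
\zeta_i=\big(p_i(r_i-\tau)-\kappa_i\pi_i\big)^+ .
$$

\begin{lemma}\label{lem:decomp}
In an admissible model, every set $S$ satisfies
\begin{equation}\label{eq:upper}
f(S)\le(1-\phi(0,S))\,\tau+\eta(S)\,\pi(S)+\zeta(S).
\end{equation}
If $\zeta_i>0$ for all $i\in S$, then also
\begin{equation}\label{eq:lower}
f(S)\ge\tau+\phi(0,S)\big(\pi(S)-\tau\big)+\sum_{i\in S}\phi(0,S-i)\,\zeta_i .
\end{equation}
\end{lemma}
\begin{proof}
Items with $p_i=0$ have $\phi(i,S)=\zeta_i=0$. For the other items of $S$ let $\sigma_i=\phi(i,S)/p_i$, so that
$$
f(S)=(1-\phi(0,S))\,\tau+\sum_i\sigma_i\,p_i(r_i-\tau).
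$$
Condition~\ref{cond:2} and substitutability give $\phi(0,S)\le\phi(0,S-i)\le\sigma_i\le1$. Under MNL we have $\sigma_i\kappa_i=\phi(0,S)$. So in both cases $\phi(0,S)\le\sigma_i\kappa_i\le\eta(S)$. Both claims now follow from $p_i(r_i-\tau)\le\kappa_i\pi_i+\zeta_i$, which is an equality when $\zeta_i>0$.
\end{proof}

\paragraph{The prophet's sales.}
Define $\alpha_i=\E[\phi(i,S^*)\mid\theta_i]/p_i$, with $\alpha_i=0$ if $p_i=0$. This is a function of $\theta_i$, and
\begin{equation}\label{eq:alpha}
\sum_i\E[\alpha_ip_ir_i]=\OPT,\qquad\sum_i\E[\alpha_ip_i]=\gamma,\qquad 0\le\alpha_i\le\Pro[i\in S^*\mid\theta_i].
\end{equation}
The last inequality is substitutability. Under MNL, $p_i=\kappa_iv_i$ and $\phi(i,S)=v_i\phi(0,S)$ for $i\in S$. Hence
\begin{equation}\label{eq:z}
z_i:=\E[\alpha_i\kappa_i]\le\E\big[\phi(0,S^*)\,\one[i\in S^*]\big].
\end{equation}

\paragraph{Order-independent policies.}
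The \emph{outcome} of a policy is the vector $\omega$ with $\omega_i=\theta_i$ for accepted items and $\omega_i=\bot$ for rejected ones. Let $T(\omega)=\{i:\omega_i\ne\bot\}$. Let $\Lambda_i$ be the measure $\D_i$ plus a unit mass at $\bot$. Densities of outcomes are taken with respect to $\prod_i\Lambda_i$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:sample}
Let $g$ be a probability density such that, for all $i$, all $\omega_{-i}$ and all $\theta\neq\bot$,
\begin{equation}\label{eq:impl}
g(\theta,\omega_{-i})\le\int g(\omega_i,\omega_{-i})\,d\Lambda_i(\omega_i).
\end{equation}
Then there is a policy whose outcome has density $g$ against every adaptive adversary.
\end{lemma}

\section{Optimal Fixed-Threshold Policy for Matroid Constraints}\label{sec:matroid}

An \emph{$m$-matchoid} consists of matroids $M_l$ on ground sets $N_l\subseteq N$, with every item in at least one and at most $m$ of the $N_l$. A set $S$ is feasible if each $S\cap N_l$ is independent in $M_l$. A single matroid is the case $m=1$.

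Our policy gives each item a price and works inside a stricter matchoid. The prices are chosen so that every set pays for the expected surplus of the items it blocks. The appendix proves that this is possible.

\begin{lemma}[after \cite{MNV26}]\label{lem:prices}
Let $\F$ be an $m$-matchoid, and let $u_i:[0,\infty)\to[0,\infty)$ be continuous and non-increasing for each $i$. There are prices $\pi_i\ge0$, and matroids $\widehat M_l$ on the sets $N_l$ defining a matchoid $\widehat\F\subseteq\F$, with the following properties. Write $\bar u_i=u_i(\pi_i)$, $U=\bar u(N)$ and $\ext(T)=\{i\notin T:T+i\in\widehat\F\}$. Then
\begin{enumerate}
\item[(i)] $\pi(S)\le mU$ for every $S\in\F$;
\item[(ii)] $\pi(T)+\bar u(\ext(T))\ge U$ for every $T\in\widehat\F$.
\end{enumerate}
\end{lemma}

\begin{algorithm}\label{alg:matroid}
Set $\tau=\OPT/(1+\gamma+m\bar\eta)$. Obtain $\pi$ and $\widehat\F$ from Lemma~\ref{lem:prices} with $u_i(t)=\E[(p_i(r_i-\tau)-\kappa_it)^+]$. Starting from $A=\emptyset$, accept an arriving item $i$ if and only if $\zeta_i>0$ and $A+i\in\widehat\F$.

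In the \emph{randomized variant}, apply Lemma~\ref{lem:sample} instead, with the density
$$
g(\omega)\ \propto\ \one\big[\,T(\omega)\in\widehat\F\text{ and }\zeta_i(\omega_i)>0\text{ for all }i\in T(\omega)\,\big].
$$
\end{algorithm}

The variant is well defined. The integral of the indicator lies in $[1,2^n]$, and \eqref{eq:impl} holds because $g(\theta,\omega_{-i})\le g(\bot,\omega_{-i})$. For MNL demand and one matroid, $\tau=\OPT/2$ and the test $\zeta_i>0$ reads $v_i(r_i-\tau)>\pi_i$.

\begin{theorem}\label{thm:main}
Under MNL demand and any matroid constraint, Algorithm~\ref{alg:matroid} is $2$-competitive against an oblivious adversary, and its randomized variant is $2$-competitive against an adaptive adversary. For an $m$-matchoid, the same statements hold with ratio $1+\gamma+m(1-\gamma)$ under MNL demand, and with ratio $1+\gamma+m$ under any admissible model.
\end{theorem}

The factor $2$ is optimal for every $\gamma\in(0,1)$; see Section~\ref{sec:hard}. Against an almighty adversary, a different policy gives the following bound, proved in the appendix.

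\begin{theorem}\label{thm:almighty}
Under MNL demand and any matroid constraint, there is a policy with competitive ratio $(2-\gamma)e^\gamma\le e$ against an almighty adversary.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Note that $\bar u_i=\E[\zeta_i]$. We first show that the total expected surplus covers the threshold.

\begin{lemma}\label{lem:U}
We have $U\ge\tau$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:upper} to $S^*$, use Lemma~\ref{lem:prices}(i), and take expectations. This gives $\OPT\le\gamma\tau+(1+m\bar\eta)U$. By the choice of $\tau$, we also have $\OPT=\gamma\tau+(1+m\bar\eta)\tau$.
\end{proof}

In \eqref{eq:lower}, the surplus of $i$ is discounted by $\phi(0,A-i)$. This factor involves decisions made after $i$ arrives, which may depend on $\theta_i$. We handle the dependence by counting only the runs in which $i$ could be added to the \emph{final} assortment. In these runs, inserting $i$ changes no other decision.

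\begin{lemma}\label{lem:insert}
For both policies of Theorem~\ref{thm:main}, against their respective adversaries, every item $i$ satisfies
$$
\E\big[\one[i\in A]\,\phi(0,A-i)\,\zeta_i\big]\ \ge\ \bar u_i\cdot\E\big[\phi(0,A)\,\one[i\in\ext(A)]\big].
$$
\end{lemma}
\begin{proof}
Consider the deterministic policy and a fixed order. Replace $\theta_i$ by an independent copy with surplus $\zeta_i'$, and let $A'$ be the output of this second run. We claim that $A'=A+i$ whenever $i\in\ext(A)$ and $\zeta'_i>0$.

We show by induction along the order that the second run accepts exactly the items of $A+i$. An item of $A+i$ has positive surplus in the second run. Adding it leaves the current set inside $A+i\in\widehat\F$, so it is accepted. Any other item was rejected in the first run, either because its surplus is zero or because it did not fit. The first reason still applies. So does the second, because the current set of the second run contains that of the first and $\widehat\F$ is downward closed. This proves the claim.

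If $i\notin A$, then $\phi(0,A)$ has the same value under both realizations, by Condition~\ref{cond:1}. Therefore
$$
\one[i\in A']\,\phi(0,A'-i)\,\zeta_i'\ \ge\ \zeta_i'\cdot\phi(0,A)\,\one[i\in\ext(A)].
$$
The two runs have the same distribution, and $\zeta'_i$ is independent of the first. Taking expectations proves the lemma for this policy.

For the randomized variant, fix $\omega_{-i}$ and let $T=T(\bot,\omega_{-i})$. By definition of $g$, for $\theta\ne\bot$,
$$
g(\theta,\omega_{-i})=\one[\zeta_i(\theta)>0]\cdot\one[i\in\ext(T)]\cdot g(\bot,\omega_{-i}).
$$
Multiply by $\zeta_i(\theta)\phi(0,T)$ and integrate over $\theta\sim\D_i$ and over $\omega_{-i}$. This gives the statement with equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both policies output a set $A\in\widehat\F\subseteq\F$ of items with positive surplus. Using \eqref{eq:lower} and Lemma~\ref{lem:insert}, then Lemma~\ref{lem:prices}(ii), and finally Lemma~\ref{lem:U}, we get
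$$
\E[f(A)]\ \ge\ \tau+\E\Big[\phi(0,A)\big(\pi(A)+\bar u(\ext(A))-\tau\big)\Big]\ \ge\ \tau+\E[\phi(0,A)]\,(U-\tau)\ \ge\ \tau .
$$
The ratio is thus $1+\gamma+m\bar\eta$, which equals $2$ when $m=1$ and $\bar\eta=1-\gamma$.
\end{proof}

\section{Improved Policies for Cardinality Constraints}\label{sec:card}

Now let $\F$ consist of the sets of at most $k$ items, and consider MNL demand. Here $f(T)$ is the ratio of $\sum_{i\in T}v_ir_i$ to $1+v(T)$. We construct a random assortment for which both quantities have known expectations, and reweight it by $1+v(T)$. The expectation of the ratio then becomes a ratio of expectations.

Let $X$ be a Poisson variable with mean $\lambda=(1-\gamma)k>0$, and put
$$
c=\Pro[X\le k-1\mid X\le k],\qquad \varepsilon=\Pro[X=k-1\mid X\le k-1].
$$
Since $\Pro[X=k]=\frac\lambda k\Pro[X=k-1]$, we have $1/c=1+(1-\gamma)\varepsilon$. By \eqref{eq:z}, $z_i\le1$ and $z(N)\le\lambda$. Items with $z_i=0$ contribute nothing to the sums in \eqref{eq:alpha}, so we always reject them and remove them from $N$.

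\begin{algorithm}\label{alg:card}
Choose weights $t_i>0$ such that the distribution $\nu(T)\propto\prod_{i\in T}t_i$ on sets of size at most $k$ contains each $i$ with probability $cz_i$ (Lemma~\ref{lem:entropy}). With $T=T(\omega)$, and all item parameters read from $\omega$, define
$$
h(\omega)=\nu(T)\prod_{i\in T}\frac{\alpha_i\kappa_i}{z_i},\qquad g(\omega)=\frac{1+v(T)}{1+c\gamma}\,h(\omega).
$$
Run the policy of Lemma~\ref{lem:sample} with density $g$.
\end{algorithm}

\begin{theorem}\label{thm:card}
Under MNL demand and against an adaptive adversary, Algorithm~\ref{alg:card} has competitive ratio
$$
1+\gamma+(1-\gamma)\,\varepsilon\ \le\ 1+\gamma+\frac{1-\gamma}{\sqrt k}.
$$
\end{theorem}

The ratio also tends to $1+\gamma$ against an almighty adversary, and for every admissible model. The proof is in the appendix.

\begin{theorem}\label{thm:card2}
Let $k\ge2$ and $s=1-\sqrt{2\ln k/k}$. Under any admissible model and against an almighty adversary, there is a policy with competitive ratio $\frac{k}{k-1}\left(\gamma+\frac1s\right)=1+\gamma+O(\sqrt{\log k/k})$.
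\end{theorem}

\subsection{Proof of Theorem~\ref{thm:card}}

We start with the weights. The construction is that of \cite{ANN26}, which we need for a total mass $\lambda$ that may be smaller than $k$.

\begin{lemma}\label{lem:entropy}
The weights in Algorithm~\ref{alg:card} exist, and they satisfy $t_i/(1+t_i)\le z_i$.
\end{lemma}
\begin{proof}
As $0<c<1$, the point $cz$ is interior to $\{x\in[0,1]^N:x(N)\le k\}$, the convex hull of the feasible sets. Hence $\xi\mapsto\ln\sum_{|T|\le k}e^{\xi(T)}-c\sum_i\xi_iz_i$ tends to infinity with $\|\xi\|$, and it has a minimizer. Its gradient vanishes there, which says that $t_i=e^{\xi_i}$ gives the required marginals.

Let $T\sim\nu$. We claim that $\Pro[|T|=k]\le1-c$. This is trivial if $|N|<k$. Otherwise, for $0\le j\le k$ put $\nu_j=\Pro[|T|=j]>0$ and $q_j=\Pro[X=j\mid X\le k]$. Then $q_k=1-c$ and $\sum_jjq_j=c\lambda$. The number $\nu_j$ is proportional to the $j$-th elementary symmetric polynomial in $t$, so Newton's inequalities imply that $j!\,\nu_j$ is log-concave in $j$. Thus $\nu_j/q_j$ is log-concave, and $\{j:\nu_j>q_j\}$ is an interval. If this interval were $\{j_0,\dots,k\}$ for some $j_0\le k$, we would have
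$$
\E|T|-c\lambda=\sum_{j=0}^k\big(j-j_0+\tfrac12\big)(\nu_j-q_j)>0.
$$
This contradicts $\E|T|=c\,z(N)\le c\lambda$. So $\nu_k\le q_k$, as claimed. Conditioning on $T-i$ now gives
\[
cz_i=\Pro[i\in T]=\frac{t_i}{1+t_i}\,\Pro[|T-i|<k]\ge\frac{t_i}{1+t_i}\,c .\qedhere
\]
\end{proof}

Under $h$, the set $T$ has law $\nu$, and each $i\in T$ independently receives a realization with density $\alpha_i\kappa_i/z_i$ relative to $\D_i$. Since $\kappa_iv_i=p_i$, equation \eqref{eq:alpha} yields
\begin{equation}\label{eq:hmoments}
\E_h[v(T)]=c\gamma,\qquad\E_h\Big[\sum_{i\in T}v_ir_i\Big]=c\cdot\OPT .
\end{equation}
In particular, $g$ is a probability density. The reweighting favors an item by a factor of at most $1+v_i$, and the factor $\kappa_i$ in $h$ leaves room for exactly this.

\begin{lemma}\label{lem:tilt}
The density $g$ satisfies \eqref{eq:impl}.
\end{lemma}
\begin{proof}
Fix $i$ and $\omega_{-i}$, and let $T=T(\bot,\omega_{-i})$. If $|T|\ge k$, the left side of \eqref{eq:impl} is zero. Otherwise,
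$$
g(\theta,\omega_{-i})=\frac{1+v(T)+v_i}{1+v(T)}\cdot\frac{t_i\,\alpha_i\kappa_i}{z_i}\cdot g(\bot,\omega_{-i}),
$$
where $v_i,\alpha_i,\kappa_i$ are evaluated at $\theta$. The first fraction lies between $1$ and $1/\kappa_i$. By its lower bound, the right side of \eqref{eq:impl} is at least $(1+t_i)\,g(\bot,\omega_{-i})$. By its upper bound and $\alpha_i\le1$, the left side is at most $(t_i/z_i)\,g(\bot,\omega_{-i})$. Lemma~\ref{lem:entropy} gives $t_i/z_i\le1+t_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
By Lemmas~\ref{lem:sample} and~\ref{lem:tilt}, the outcome has density $g$. In particular it is feasible. By \eqref{eq:hmoments},
$$
\E[f(A)]=\frac{\E_h[(1+v(T))f(T)]}{1+c\gamma}=\frac{c\cdot\OPT}{1+c\gamma}=\frac{\OPT}{1+\gamma+(1-\gamma)\varepsilon}.
$$
It remains to bound $\varepsilon$. Let $w_j=\prod_{l=1}^j(1-l/k)$, so that $w_0=1$ and $w_j=0$ for $j\ge k$. As $\lambda\le k$,
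$$
\frac1\varepsilon=\sum_{j=0}^{k-1}\prod_{l=1}^j\frac{k-l}{\lambda}\ \ge\ \sum_{j\ge0}w_j .
$$
We have $w_iw_j\ge w_{i+j}$ and $(j+1)w_j=k(w_j-w_{j+1})$. Therefore $(\sum_jw_j)^2\ge\sum_j(j+1)w_j=k$, and $\varepsilon\le1/\sqrt k$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

Known examples with a fixed order show how tight the above bounds are. Take a matroid of rank one and let all attractions equal $\gamma/(1-\gamma)$. Then $f(\{i\})=\gamma r_i$, and we recover the classical prophet problem. So the factor $2$ in Theorem~\ref{thm:main} is optimal for every $\gamma\in(0,1)$. In Theorem~\ref{thm:card}, the term $1+\gamma$ is necessary by the two-item instance of \cite[Section~5]{GHPZ23}. The order $1/\sqrt k$ is necessary as the attractions tend to zero, since the objective then becomes additive \cite{HKS07}.

Our own lower bound concerns orders that depend on the future. The factor $2$ survives such orders for MNL demand with a cardinality constraint \cite{GHPZ23}, and for additive rewards with a matroid constraint \cite{ABHM26}. It fails for MNL demand with a matroid constraint.

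\begin{theorem}\label{thm:hard}
There is an MNL instance with five items, deterministic attractions and a partition matroid of rank two, on which no policy is $2.013$-competitive against an almighty adversary. This includes randomized policies whose coins are hidden from the adversary.
\end{theorem}
\begin{proof}
A feasible set has at most one item of $\{1,2,5\}$ and at most one of $\{3,4\}$. Each item is \emph{high} with the probability shown below. Otherwise it is \emph{low} and has zero revenue. All $o(1)$ terms refer to $\delta\to0$.
\begin{center}
\begin{tabular}{lccccc}
\hline
item & 1&2&3&4&5\\
\hline
attraction & $\delta^{-2}$&$\delta$&$\delta^{-1}$&$\delta$&$\delta$\\
revenue when high & $196$&$180/\delta$&$210$&$70/\delta$&$189/\delta^2$\\
probability of being high & $1$&$1$&$1/3$&$1/10$&$\delta$\\
\hline
\end{tabular}
\end{center}
The prophet can take $\{5\}$ if item 5 is high. Failing that, it takes $\{2,4\}$ if item 4 is high, then $\{3\}$ if item 3 is high, and $\{1\}$ otherwise. Hence
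$$
\OPT\ge189+0.1\cdot250+0.3\cdot210+0.6\cdot196-o(1)=394.6-o(1).
$$

The adversary presents items 1 and 2 first and item 5 last. It puts item 4 third if item 4 is high and at least one of items 3 and 5 is low. Otherwise it puts item 3 third. Given that item 5 is low, there are three scenarios:
\begin{itemize}
\item[(a)] with probability $0.6$, items 3 and 4 are both low;
\item[(b)] with probability $0.3$, item 3 is third and high, and item 4 is low;
\item[(c)] with probability $0.1$, item 4 is third and high; item 3 is then high with probability $1/3$.
\end{itemize}
Given that item 5 is high, item 3 is third and high with probability $1/3$.

The order depends only on the realizations, so it suffices to consider deterministic policies. Removing a low item never decreases $f$, so we may assume that none is accepted. There are three cases.

\emph{The policy accepts item 1.} Then $f(A)\le\delta^2(196\delta^{-2}+210\delta^{-1})=196+o(1)$.

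\emph{The policy accepts item 2.} Item 5 is then blocked. We have $f(\{2\})\le180$, $f(\{2,3\})\le210+o(1)$ and $f(\{2,4\})\le250$. The event that item 5 is high contributes $o(1)$, and so
$$
\E[f(A)]\le0.6\cdot180+0.3\cdot210+0.1\cdot250+o(1)=196+o(1).
$$

\emph{The policy rejects both.} Items 1 and 2 are deterministic, so the third decision depends only on the identity and realization of the third item. Let $x\in\{0,1\}$ indicate whether the policy accepts a high item 3 in that position.

Suppose that item 5 is low. Scenario (a) yields nothing and scenario (b) at most $210x$. In scenario (c), accepting item 4 yields at most $70$, and rejecting it yields at most $210/3=70$ in expectation. The total contribution is at most $63x+7$.

Suppose that item 5 is high. Then $f(A)\le399$ if $3\in A$, and $f(A)\le189/\delta+70$ otherwise. Item 3 is accepted with conditional probability $x/3$, so the contribution is at most $189(1-x/3)+o(1)$. The two contributions add up to $196+o(1)$ for either value of $x$.

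Since $394.6/196>2.013$, the theorem follows for small $\delta$.
\end{proof}

\section{Extension to Knapsack Constraints with Random Sizes}\label{sec:knap}

Suppose that $\theta_i$ also contains a size $b_i\in[0,B]$, and that $S$ is feasible when $b(S)\le B$. As in \cite{GHPZ23}, call an item \emph{small} if $b_i\le B/2$ and \emph{large} otherwise. That paper compares each class with its own prophet. We price both classes against the same prophet, so that the budget is charged only once.

\begin{algorithm}\label{alg:knap}
Set $\tau=\OPT/(2+\gamma+2\bar\eta)$ and $\pi_i=\tau\min(2b_i/B,1)$. Before any arrival, choose the class with the larger value of $\sum_i\E[\zeta_i\one[i\text{ is in the class}]]$. Accept every arriving item of this class that has $\zeta_i>0$ and fits in the remaining budget.
\end{algorithm}

\begin{theorem}\label{thm:knap}
Against an almighty adversary, Algorithm~\ref{alg:knap} is $(4-\gamma)$-competitive under MNL demand and $(4+\gamma)$-competitive under any admissible model.
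\end{theorem}

The proof is in the appendix. Unlike the $5$-competitive policy of \cite{GHPZ23}, this one is deterministic.

\section{Applications and Implementation}\label{sec:app}

\paragraph{Other demand models.}
Three further models are shown to be admissible in \cite[Section~7]{GHPZ23}: independent random utilities with a deterministic outside option, generalized attraction with deterministic shadow attractions, and lowest considered fare. For all of them we obtain the ratio $2+\gamma$ for matroids and adaptive orders. For knapsacks we obtain $4+\gamma\le5$, in place of $8$. The constrained results of \cite{GHPZ23} also assume a weak form of independence of irrelevant alternatives, which we do not need.

\paragraph{A correlated prophet.}
Our guarantees use $S^*$ only through its feasibility and through \eqref{eq:upper}, \eqref{eq:alpha} and \eqref{eq:z}. None of these requires the prophet's items to be independent. All guarantees therefore remain true when $\OPT$, $\gamma$ and $\alpha_i$ are computed under any coupling of $\D_1,\dots,\D_n$, while the policy faces independent items. This is the stronger benchmark of \cite{EH26}.

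\paragraph{Computation.}
Given $\tau$, the prices of Algorithm~\ref{alg:matroid} solve a convex program. Each decision of its deterministic version is a threshold test and an independence test. The policies based on Lemma~\ref{lem:sample} need marginals of $g$, and we make no claim about their running time.

\section*{Conclusion and Further Directions}

Under MNL demand, an arbitrary matroid constraint costs no more than selecting a single item, as long as the arrival order does not depend on the future. A large cardinality bound costs almost nothing beyond the unconstrained ratio $1+\gamma$.

Several gaps remain. Against an almighty adversary, we do not know the exact ratio for matroids, or whether Theorem~\ref{thm:card} continues to hold. For knapsacks and fixed orders, it would be interesting to match the additive guarantee of \cite{JMZ22}.

\appendix
\section{Appendix: Omitted Proofs}

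\begin{proof}[Proof of Lemma~\ref{lem:sample}]
For $H\subseteq N$, let $g_H$ be the marginal density of $\omega_H$, with $g_\emptyset=1$. Integrating \eqref{eq:impl} over the coordinates outside $H+i$ gives $g_{H+i}(\omega_H,\theta)\le g_H(\omega_H)$ for $i\notin H$. When $i$ arrives after the items of $H$, the policy accepts it with probability $g_{H+i}(\omega_H,\theta_i)/g_H(\omega_H)$.

Against an adaptive adversary, $\theta_i$ has law $\D_i$ given the history. So $\omega_i$ has conditional density $g_{H+i}(\omega_H,\cdot)/g_H(\omega_H)$. This holds away from $\bot$ by construction, and at $\bot$ because the total mass is one. In particular, the denominators are almost surely positive and finite. By backward induction on $|H|$, the remaining coordinates have density $g(\omega_H,\cdot)/g_H(\omega_H)$ given the history, whichever item is presented next. The case $H=\emptyset$ is the lemma.
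\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Introduce variables $t_{l,i}\ge0$ for $i\in N_l$, put $\pi_i=\sum_{l:\,i\in N_l}t_{l,i}$, and consider
$$
\Phi(t)=\frac12\sum_l\ \max_{J\text{ basis of }M_l}\ \sum_{i\in J}t_{l,i}^2-\sum_{i\in N}\int_0^{\pi_i}u_i(y)\,dy .
$$
This function is convex and continuous. Since singletons are feasible, the first term is at least $\frac12\max_{l,i}t_{l,i}^2$, while the integrals grow at most linearly. So $\Phi$ has a minimizer $t$ over the non-negative orthant.

At $t$ there is a subgradient that is non-negative, and zero in every coordinate with $t_{l,i}>0$. The subgradients of a finite maximum of smooth convex functions are the convex combinations of the gradients of the maximizers. Hence this subgradient has coordinates $t_{l,i}\Pro[i\in J_l]-\bar u_i$, where $J_l$ is a random basis attaining the $l$-th maximum. If $t_{l,i}=0$, non-negativity forces $\bar u_i=0$. In all cases,
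\begin{equation}\label{eq:kkt}
\bar u_i=t_{l,i}\,\Pro[i\in J_l]\qquad\text{for all }l\text{ and }i\in N_l .
\end{equation}

Fix $l$. Split $N_l$ into layers $L_1,L_2,\dots$ of equal $t_{l,i}$, in decreasing order of this value, and let $F_j=L_1\cup\dots\cup L_j$, with $F_0=\emptyset$. By the greedy characterization, a basis has maximum weight for $t_l$, or equivalently for $t_l^2$, exactly when it contains a basis of every $F_j$. These are precisely the bases of
$$
\widehat M_l=\bigoplus_j\,(M_l|F_j)/F_{j-1}.
$$
Thus $\widehat\F\subseteq\F$, and $J_l$ is a basis of $\widehat M_l$.

For (i), let $S\in\F$. By \eqref{eq:kkt}, $t_l(S\cap N_l)\le\E[t_l(J_l)]=\bar u(N_l)$. Summing over $l$ gives $\pi(S)\le mU$.

For (ii), let $C_l$ be the closure of $T\cap N_l$ in $\widehat M_l$. In each layer, $J_l\cap C_l\cap L_j$ is independent and spanned by $T\cap L_j$, so it has at most $|T\cap L_j|$ elements. As $t_l$ is constant on layers, \eqref{eq:kkt} gives
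$$
\bar u(C_l)=\E[t_l(J_l\cap C_l)]\le t_l(T\cap N_l).
$$
Every item outside $\ext(T)$ lies in some $C_l$. Summing over $l$ gives $U-\bar u(\ext(T))\le\pi(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almighty}]
Apply Lemma~\ref{lem:prices} to the given matroid with $u_i(t)=\E[\alpha_i\kappa_i(v_ir_i-t)^+]$. This gives prices $\pi$, a matroid $\widehat M$ and a total $U$. By \eqref{eq:alpha}, \eqref{eq:z} and property (i),
$$
\OPT=\sum_i\E[\alpha_i\kappa_iv_ir_i]\le\sum_i\pi_iz_i+U\le\E[\phi(0,S^*)\pi(S^*)]+U\le(2-\gamma)U .
$$
Let $y_i=\E[\alpha_ip_i]$, so that $y(N)=\gamma$. Using a separate coin for each item, the policy declares $i$ \emph{active} with probability $\alpha_i/(1+y_i)$. Let $E$ be the set of active items with $v_ir_i>\pi_i$. The policy accepts an item of $E$ whenever this preserves independence in $\widehat M$. For every order, $A$ is a basis of $E$ in $\widehat M$.

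Let $W_i=\kappa_i$ and $s_i=(v_ir_i-\pi_i)^+$ if $i$ is active, and $W_i=1$ and $s_i=0$ otherwise. Put $W=\prod_iW_i$. Since $1-\kappa_i=p_i$,
$$
\E[W_i]=\frac1{1+y_i},\qquad\E[W_is_i]=\frac{\bar u_i}{1+y_i}=\bar u_i\,\E[W_i].
$$
Let $H_i$ be the event that $E-i$ does not span $i$ in $\widehat M$. If $H_i$ holds and $s_i>0$, then $i$ lies in every basis of $E$. Also $\phi(0,A)\ge\prod_{i\in A}\kappa_i\ge W$. So, for every order,
$$
f(A)=\phi(0,A)\sum_{i\in A}v_ir_i\ \ge\ W\Big(\pi(A)+\sum_{i\in N}s_i\one[H_i]\Big).
$$
The pair $(W_i,s_i)$ is independent of $\one[H_i]\prod_{j\ne i}W_j$. Hence $\E[Ws_i\one[H_i]]=\bar u_i\,\E[W\one[H_i]]$. Moreover, $i\in\ext(A)$ implies $H_i$, because $A$ and $E$ have the same closure. Property (ii) now gives
$$
\E[f(A)]\ge\E\big[W\big(\pi(A)+\bar u(\ext(A))\big)\big]\ge U\prod_i\frac1{1+y_i}\ge e^{-\gamma}\,U .
$$
The ratio is at most $(2-\gamma)e^\gamma$, which increases on $[0,1]$ to the value $e$.
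\end{proof}

The two remaining proofs share a lemma that abstracts the decoupling argument of \cite[Section~4]{GHPZ23}. Consider an admissible model, with each $\pi_i$ depending only on $\theta_i$. Suppose that each item joins a set $E$ according to its own realization and its own coin, and only if $\zeta_i>0$. Suppose also that some sets are called \emph{light}. Whether a set is light depends only on its members and their realizations, and subsets of light sets are light.

\begin{lemma}\label{lem:light}
Assume that, for every order, $A\subseteq E$, and that $A=E$ whenever $E$ or some $E-i$ is light. If $\sum_i\E[\zeta_i\one[i\in E]]\ge\tau$, then against an almighty adversary
$$
\E[f(A)]\ge\tau-\E\big[(\tau-\pi(A))^+\,\one[E\text{ is not light}]\big].
$$
\end{lemma}
\begin{proof}
Let $\mu=\E[\phi(0,E)\one[E\text{ is light}]]$. For every item and every order,
$$
\one[i\in A]\,\phi(0,A-i)\,\zeta_i\ \ge\ \big(\zeta_i\one[i\in E]\big)\cdot\big(\phi(0,E-i)\one[E-i\text{ is light}]\big).
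$$
The two factors on the right are independent by Condition~\ref{cond:1}. The second has expectation at least $\mu$, by substitutability and because subsets of light sets are light. So the sum in \eqref{eq:lower}, for $S=A$, has expectation at least $\mu\tau$. The term $\phi(0,A)(\pi(A)-\tau)$ is at least $-\tau\phi(0,E)$ if $E$ is light, and at least $-(\tau-\pi(A))^+$ otherwise. When we take expectations in \eqref{eq:lower}, the terms $\pm\mu\tau$ cancel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card2}]
Note that $0<s<1$. Set $\tau=\OPT/(\gamma+1/s)$ and $\pi=0$. An item with $\zeta_i>0$ joins $E$ with probability $s\alpha_i$, and the policy accepts items of $E$ until it has $k$. Call a set light if it has fewer than $k$ items. By \eqref{eq:alpha},
$$
\sum_i\E[\zeta_i\one[i\in E]]\ge s\sum_i\E[\alpha_ip_i(r_i-\tau)]=s(\OPT-\gamma\tau)=\tau .
$$
Lemma~\ref{lem:light} gives $\E[f(A)]\ge\tau\,(1-\Pro[|E|\ge k])$. The size $|E|$ is a sum of independent indicators, with mean at most $sk$ by \eqref{eq:alpha}. Markov's inequality applied to $s^{-|E|}$ yields
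\[
\Pro[|E|\ge k]\le(se^{1-s})^k\le e^{-k(1-s)^2/2}=\frac1k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knap}]
Every feasible set has price at most $2\tau$. So \eqref{eq:upper} gives $\OPT\le\gamma\tau+2\bar\eta\tau+\sum_i\E[\zeta_i]$, that is, $\sum_i\E[\zeta_i]\ge2\tau$. Let $E$ be the set of items in the chosen class with positive surplus. Then $\sum_i\E[\zeta_i\one[i\in E]]\ge\tau$.

If the large class is chosen, call only the empty set light. When $|E|\le1$ we have $A=E$. When $E$ is not light, $A$ contains a large item, so $\pi(A)\ge\tau$.

If the small class is chosen, call $S$ light when $b(S)\le B/2$. If $E$ or some $E-i$ is light, then $b(E)\le B$ and $A=E$. If $E$ is not light, then either $A=E$ or some small item did not fit. Either way $b(A)>B/2$, so $\pi(A)\ge\tau$.

In both cases Lemma~\ref{lem:light} gives $\E[f(A)]\ge\tau$. The ratio $2+\gamma+2\bar\eta$ equals $4-\gamma$ for MNL demand and $4+\gamma$ otherwise.
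\end{proof}

\end{document}
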